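\documentclass{amsart}
\title[Stable rank of operator fields: a short proof]{A short proof of the stable rank estimate for algebras of operator fields over a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Lg}{Lg}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\begin{abstract}
Ng and Sudo bounded the stable rank of a unital maximal full algebra of operator fields over $[0,1]^k$ by the supremum of the stable ranks of $C([0,1]^k)\otimes\A_t$, where $\A_t$ runs over the fibres. We give a short elementary proof. All the local approximants are placed on one path, the path is perturbed once, and a continuous function on the base is substituted for its parameter. The argument extends to compact Hausdorff bases of small inductive dimension at most $k$.
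\end{abstract}

\maketitle

\section{Introduction}

The \emph{stable rank} of Rieffel [\textbf{10}] plays the role of dimension for $C^*$-algebras. For an algebra of operator fields, one would like to control it by the fibres and the dimension of the base. This paper gives a new proof of the following estimate of Ng and Sudo ([\textbf{6}] Theorem 1.1).

\begin{thm}
If $\A$ is a unital maximal full algebra of operator fields over $[0,1]^k$ whose fibre at $t$ is $\A_t$, then
\[
\sr(\A)\leq \sup_{t\in[0,1]^k}\sr\bigl(C([0,1]^k)\otimes\A_t\bigr).
\]
\end{thm}

\noindent The idea is as follows. Cut the cube into cells so small that the approximation problem has a solution on each of them, and run a single path through all these solutions. The walls of the cells have dimension $k-1$. By induction, a small perturbation therefore makes every point of the path a solution near the walls. It remains to choose the time on the path continuously as a function of the base point, and Tietze's theorem does this.

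The proof in [\textbf{6}] first treats $k=1$. There two local solutions are joined by an infinite sequence of paths, which come from a connectedness lemma of Nistor ([\textbf{9}] Lemma 2.4), and a limit is taken. The general case then follows by refibring $\A$ through its primitive ideal space, using a theorem of Lee [\textbf{5}]. We need neither of these results, no infinite construction, and no separate treatment of $k=1$. The reason is that the conditions imposed on our path are open, so the local solutions can be allowed to move when the path is perturbed.

Several ingredients come from earlier work. The use of $\sr(C[0,1]\otimes\A)$ to produce paths of unimodular tuples goes back to Nistor [\textbf{9}]. Evaluating a path at a time that depends on the base point, and trading a dimension of the base for a factor $C[0,1]$, are both ideas from [\textbf{6}]. In [\textbf{7}], Ng and Sudo extended the estimate to $\sigma$-compact, locally compact metric spaces by induction on the dimension of boundaries. That proof quotes Theorem 1.1 and the gluing construction of [\textbf{6}]. Nirbhay and Vaidyanathan [\textbf{8}] use a similar induction for the connected stable rank, attaching one closed set at a time by pullbacks. The simplification offered here is Lemma 2.2, which glues all the pieces at once. It can be viewed as an elementary substitute for selection theorems such as those of Uspenskij [\textbf{11}] and of Gutev and Valov [\textbf{4}], which we do not use.

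The same lemma gives Corollary 2.3. This contains the estimate over tori that is applied to the discrete Heisenberg groups in [\textbf{6}]. It also contains the compact case of [\textbf{7}] Theorem 1.2, which is applied to fields of stable rank one in [\textbf{1}].

For background, see [\textbf{10}] on stable rank, [\textbf{3}] on operator fields and [\textbf{2}] on dimension theory.

Throughout, $I=[0,1]$. For a unital $C^*$-algebra $\B$, we give $\B^n$ the norm $\|b\|=\max_j\|b_j\|$. A tuple $b\in\B^n$ is \emph{unimodular} if $\sum_j b_j^*b_j$ is invertible, and $\Lg_n(\B)$ is the open set of such tuples. The inequality $\sr(\B)\leq n$ means that $\Lg_n(\B)$ is dense in $\B^n$. This property clearly passes to quotients.

\section{Main results}

Let $X$ be a compact Hausdorff space and let $\{\A_t\}_{t\in X}$ be unital $C^*$-algebras. By a \emph{field algebra} over $X$ we mean a $C^*$-algebra $\A$ of bounded fields $t\mapsto a(t)\in\A_t$, with pointwise operations and the supremum norm, which contains the unit field and satisfies:
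\begin{enumerate}
\item[(F1)] each evaluation $\A\to\A_t$ is onto;
\item[(F2)] $t\mapsto\|a(t)\|$ is upper semicontinuous for each $a\in\A$;
\item[(F3)] $fa\in\A$ whenever $f\in C(X)$ and $a\in\A$.
\end{enumerate}
A unital maximal full algebra of operator fields is a field algebra. Indeed, (F1) and (F2) hold in any full algebra. Maximality gives (F3), because near any point $t_0$ the field $fa$ is uniformly close to $f(t_0)a\in\A$.

Two constructions preserve field algebras. For closed $K\subseteq X$, the restrictions to $K$ of the fields in $\A$ form a quotient $\A|_K$ of $\A$. It is a field algebra over $K$, with (F3) supplied by Tietze's theorem. Also, $C(I,\A)$ is a field algebra over $X$ with fibres $C(I,\A_t)$, where the value of $\gamma$ at $t$ is $s\mapsto\gamma(s)(t)$. Here (F3) is clear, and (F1) holds because evaluation has closed range and its range contains the polynomials. For (F2), note that $\max_s\|\gamma(s)(t)\|$ is the limit, uniformly in $t$, of the upper semicontinuous functions $\max_{0\leq i\leq N}\|\gamma(i/N)(t)\|$.

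We call $a\in\A^n$ \emph{unimodular at $t$} if $a(t)\in\Lg_n(\A_t)$. For closed $K\subseteq X$, let $L(\A,K)$ be the set of $a\in\A^n$ that are unimodular at every point of $K$. Note that a path $\gamma\in C(I,\A^n)=C(I,\A)^n$ is unimodular at $t$ exactly when every $\gamma(s)$ is.

\begin{lem}
Let $\A$ be a field algebra over $X$.
\begin{enumerate}
\item The points at which a given $a\in\A^n$ is unimodular form an open set, and $L(\A,X)=\Lg_n(\A)$.
\item For closed $K\subseteq X$, the set $L(\A,K)$ is open. It is dense in $\A^n$ if $\sr(\A|_K)\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r=(1+\sum_j a_j^*a_j)^{-1}\in\A$. By functional calculus, $a$ is unimodular at $t$ if and only if $\|r(t)\|<1$, and $a\in\Lg_n(\A)$ if and only if $\|r\|<1$. The function $t\mapsto\|r(t)\|$ is upper semicontinuous, so it attains its supremum, and (1) follows. By (1) applied to $\A|_K$, the set $L(\A,K)$ is the preimage of $\Lg_n(\A|_K)$ under the quotient map. This map is continuous and open, which gives (2).
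\end{proof}

\begin{lem}
Let $\A$ be a field algebra over $X$, and let $Q_1,\dots,Q_m$ be closed sets covering $X$. Suppose that the overlaps $Q_i\cap Q_j$, $i\neq j$, are covered by finitely many closed sets $F$, each satisfying $\sr(C(I,\A)|_F)\leq n$. If an open ball $U\subseteq\A^n$ meets every $L(\A,Q_i)$, then it meets $\Lg_n(\A)$.
\end{lem}

\begin{proof}
Consider the paths $\gamma:I\to U$ such that
\[
\gamma(i/m)\in L(\A,Q_i)\qquad (i=1,\dots,m).
\]
They form an open subset of $C(I,\A)^n$, which is nonempty because $U$ is convex. By Lemma 2.1(2), each of the finitely many sets $L(C(I,\A),F)$ is open and dense. So we may choose such a path $\gamma$ lying in all of them. As all these conditions are open, we may take $\gamma$ to be a polynomial, say $\gamma(s)=\sum_p s^pc_p$ with $c_p\in\A^n$.

Let $W$ be the set of points at which $\gamma$ is unimodular. It is open and contains all the overlaps, so the sets $Q_i\setminus W$ are closed and pairwise disjoint. By Tietze's theorem there is a continuous $g:X\to I$ equal to $i/m$ on $Q_i\setminus W$ for each $i$. Put $b=\sum_p g^pc_p$. Then $b\in\A^n$ by (F3), and
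\[
b(t)=\gamma(g(t))(t)\qquad(t\in X).
\]
If $a$ is the centre of $U$, this formula gives $\|b-a\|\leq\max_s\|\gamma(s)-a\|$, so $b\in U$. If $t\in W$, then $b(t)$ is unimodular because $\gamma(s)(t)$ is unimodular for every $s$. If $t\in Q_i\setminus W$, then $b(t)=\gamma(i/m)(t)$ is unimodular because $\gamma(i/m)\in L(\A,Q_i)$. Hence $b\in\Lg_n(\A)$ by Lemma 2.1(1).
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
We prove the estimate for all field algebras over $I^k$, by induction on $k$. For $k=0$ the algebra is its only fibre. Let $k\geq1$, assume that $n=\sup_t\sr(C(I^k)\otimes\A_t)$ is finite, and let $U$ be any open ball in $\A^n$.

Each $\A_t$ is a quotient of $C(I^k)\otimes\A_t$, so $\sr(\A_t)\leq n$. By Lemma 2.1, some element of $U$ is unimodular at $t$, and hence on a neighbourhood of $t$. By the Lebesgue number lemma, a fine enough grid divides $I^k$ into closed cubes $Q_1,\dots,Q_m$ such that $U$ meets every $L(\A,Q_i)$.

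The overlaps of these cubes are covered by their $(k-1)$-dimensional faces. For each such face $F$, the induction hypothesis gives
\[
\sr\bigl(C(I,\A)|_F\bigr)\leq\sup_{t\in F}\sr\bigl(C(I^{k-1})\otimes C(I,\A_t)\bigr)\leq n.
\]
By Lemma 2.2, $U$ meets $\Lg_n(\A)$. Thus $\sr(\A)\leq n$.
\end{proof}

The cube entered only through the dimension of the walls, so the argument covers more general bases. Recall that the small inductive dimension is defined by setting $\ind\emptyset=-1$, and $\ind X\leq k$ if $X$ has a base of open sets $V$ with $\ind\partial V\leq k-1$. For compact metric spaces it equals the covering dimension ([\textbf{2}] Theorem 1.7.7).

\begin{cor}
Let $\A$ be a field algebra over a nonempty compact Hausdorff space $X$ with $\ind X\leq k$, for example the $k$-torus. Then
\[
\sr(\A)\leq\sup_{t\in X}\sr\bigl(C(I^k)\otimes\A_t\bigr).
\]
\end{cor}

\begin{proof}
Use induction on $k\geq0$, with $n$ and $U$ as above. As before, for each $t$ some element of $U$ is unimodular near $t$. By regularity and compactness, $X$ has an open cover $V_1,\dots,V_m$ such that $\ind\partial V_i\leq k-1$ and $U$ meets $L(\A,\overline{V_i})$ for each $i$. The closed sets
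\[
Q_i=\overline{V_i}\setminus(V_1\cup\dots\cup V_{i-1})
\]
cover $X$, and $Q_j\cap Q_i\subseteq\partial V_j$ for $j<i$. If $k=0$, there are no overlaps. If $k\geq1$, the induction hypothesis gives $\sr(C(I,\A)|_{\partial V_j})\leq n$ for each nonempty $\partial V_j$. In both cases Lemma 2.2 shows that $U$ meets $\Lg_n(\A)$.
\end{proof}

\section*{References}

\newcounter{refs}
\begin{list}{\textbf{\arabic{refs}}}{\usecounter{refs}}
\item \textsc{R. Antoine, J. Bosa, F. Perera and H. Petzka}, `Geometric structure of dimension functions of certain continuous fields', arXiv:1305.7495.

\item \textsc{R. Engelking}, \emph{Dimension theory}, North-Holland, Amsterdam, 1978.

\item \textsc{J. M. G. Fell}, `The structure of algebras of operator fields', \emph{Acta Math.}, 106, (1961), 233--280.

\item \textsc{V. Gutev and V. Valov}, `Dense families of selections and finite-dimensional spaces', \emph{Set-Valued Anal.}, 11, (2003), 373--391.

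\item \textsc{R.-Y. Lee}, `On the $C^*$-algebras of operator fields', \emph{Indiana Univ. Math. J.}, 25, (1976), 303--314.

\item \textsc{P. W. Ng and T. Sudo}, `On the stable rank of algebras of operator fields over an $n$-cube', arXiv:math/0203115.

\item \textsc{P. W. Ng and T. Sudo}, `On the stable rank of algebras of operator fields over metric spaces', arXiv:math/0205119.

\item \textsc{A. Nirbhay and P. Vaidyanathan}, `Homotopical stable ranks for certain $C^*$-algebras associated to groups', arXiv:2006.00542.

\item \textsc{V. Nistor}, `Stable range for tensor products of extensions of $K$ by $C(X)$', \emph{J. Operator Theory}, 16, (1986), 387--396.

\item \textsc{M. A. Rieffel}, `Dimension and stable rank in the $K$-theory of $C^*$-algebras', \emph{Proc. London Math. Soc.} (3), 46, (1983), 301--333.

\item \textsc{V. V. Uspenskij}, `A selection theorem for $C$-spaces', \emph{Topology Appl.}, 85, (1998), 351--374.
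\end{list}

\end{document}
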